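\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Biharmonic maps via the maximum principle]{Biharmonic maps on conformally compact manifolds\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Usula: a biharmonic simple $b$-map between conformally compact manifolds is harmonic, provided that the target is non-positively curved and the map is not constant on any boundary component of positive dimension. The original proof relies on the indicial roots of the Jacobi operator and on the Fredholm theory of $0$-elliptic operators. Ours uses only the formulas for a conformal change of metric, the Bochner formula and the maximum principle. Besides the polyhomogeneous setting of the original theorem, it covers maps and compactified metrics which are merely $C^{2}$ up to the boundary.
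\end{abstract}

\maketitle

\section{Introduction}

Let $u:(M,g)\to(N,h)$ be a smooth map of Riemannian manifolds, with tension field $\tau=\tr_{g}\nabla du$. The map is \emph{harmonic} if $\tau=0$. It is \emph{biharmonic} if it is critical for $\int|\tau|_{h}^{2}$ under compactly supported variations, that is, if
\begin{equation}\label{eq:biharmonic}
\nabla^{*}\nabla\tau+\tr_{g}R_{h}(du,\tau)du=0.
\end{equation}
Here the curvature sign is such that $h(R_{h}(V,W)V,W)=-K_{h}(V,W)|V\wedge W|_{h}^{2}$, where $K_{h}$ is the sectional curvature.

Harmonic maps are biharmonic, and one often expects the converse when $K_{h}\leq0$. Jiang \cite{Jiang} proved it for closed domains, by observing that $|\tau|_{h}^{2}$ is subharmonic. For complete domains it is known under integrability hypotheses on $\tau$, see for instance \cite{NUG,Luo}. Usula \cite{Usula} replaced such hypotheses with a condition on the geometry at infinity, which we now recall.

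Let $M$ and $N$ be compact manifolds with boundary, with interiors $M^{\circ}$ and $N^{\circ}$. Fix smooth boundary defining functions $s$ for $M$ and $\rho$ for $N$. A metric $g$ on $M^{\circ}$ is \emph{conformally compact} if $s^{2}g$ extends to a metric on $M$, and similarly for $N$. A map $u:M\to N$ is a \emph{simple $b$-map} if $u^{-1}(\partial N)=\partial M$ and $u$ is transversal to $\partial N$. The regularity required at the boundary is specified in \S\ref{subsec:regularity}; it is weaker than in \cite{Usula}. The purpose of this paper is to give a short proof of the main result of \cite{Usula}:

\begin{thm}\label{thm:main}
Let $u:(M^{m+1},g)\to(N^{n+1},h)$ be a simple $b$-map between conformally compact manifolds, with $K_{h}\leq0$. When $m\geq1$, suppose that no connected component of $\partial M$ is mapped to a point. If $u$ is biharmonic, then it is harmonic.
\end{thm}

As in \cite{Usula}, a case of the Generalized Chen's Conjecture follows:

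\begin{cor}\label{cor:chen}
Let $(N,h)$ be conformally compact with $K_{h}\leq0$, and let $u:M\to N$ be a simple $b$-map which is also an immersion. Then $u$ is biharmonic for the induced metric exactly when it is minimal.
\end{cor}

Let us compare the two proofs. In \cite{Usula}, the Jacobi operator of $u$ is realized as a $0$-elliptic operator and its indicial roots are computed on linear models. This shows that $\tau$ vanishes at infinity. Mazzeo's Fredholm theorem then improves the decay enough to integrate by parts. We keep from \cite{Usula} the plan of first proving that $\tau$ vanishes at infinity, by a connectedness argument on $\partial M$, but we carry it out without analyzing the Jacobi operator. The function $|\tau|_{h}^{2}$ is continuous up to $\partial M$, so its Laplacian cannot stay bounded below by a positive constant near a boundary point. Since $K_{h}$ is strictly negative near $\partial N$, the Bochner formula forces $du$ to have rank one wherever $\tau$ does not vanish at infinity. Together with a one-line identity, this shows that the zero set of $\tau$ at infinity is precisely the set where $d(u_{|\partial M})\neq0$. This set is therefore both closed and open, and the maximum principle finishes the proof.

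The individual ingredients are classical. The use of strictly negative curvature to bound the rank of a biharmonic map goes back to Oniciuc \cite{Oniciuc}, who assumed $|\tau|_{h}$ constant; see also \cite{Luo}. The boundary value of the tension field is familiar from the work of Li and Tam \cite{LiTam} and of Akutagawa and Matsumoto \cite[\S1]{AM} on proper harmonic maps. The latter also use the small balls of Lemma \ref{lem:barrier} for a similar purpose. For properly immersed biharmonic submanifolds, maximum principle arguments appear in \cite{AkutagawaMaeta,Maeta}. Our contribution is the observation that the rank argument can be run on the boundary at infinity, and that it suffices for Theorem \ref{thm:main}.

\section{Conformally compact manifolds}

\subsection{\label{subsec:regularity}A preliminary remark on regularity}

Near the boundaries we use smooth half-space coordinates whose first member is $s$ or $\rho$. The symbol $\partial$ stands for an arbitrary coordinate derivative, applied to the components of a tensor or of a map. We write $\bar{h}=\rho^{2}h$.

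\begin{assumption}
The metrics $g,h$ and the map $u$ are smooth in the interior. The metrics $s^{2}g$ and $\bar{h}$ extend to continuous metrics on $M$ and $N$, the map $u$ is $C^{1}$ on $M$, and
\begin{equation}\label{eq:regularity}
s\,\partial(s^{2}g),\quad s\,\partial^{2}u,\quad\rho\,\partial\bar{h},\quad\rho^{2}\partial^{2}\bar{h}\quad\text{tend to zero at the boundary.}
\end{equation}
\end{assumption}

This clearly holds if $s^{2}g$, $\bar{h}$ and $u$ are $C^{2}$ up to the boundary. It also holds in the setting of \cite{Usula}, where the components of $s^{2}g$, $\bar{h}$ and $du$ are bounded polyhomogeneous functions with real exponents (for $du$, see also Remark \ref{rem:phg}). Indeed, such a function $F(s,y)$ is the sum of a smooth function and of a remainder which is $O(s^{\varepsilon})$, for some $\varepsilon>0$, together with all its derivatives by $s\partial_{s}$ and $\partial_{y}$. Hence $F$ is continuous, and $s\,\partial F$ and $s^{2}\partial^{2}F$ tend to zero.

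\subsection{The curvature and the Laplacian near the boundary}

We recall the formulas for a conformal change of metric \cite[Theorem 1.159]{Besse}. If $k=r^{-2}\bar{k}$, and bars refer to $\bar{k}$, then
\begin{align}
\nabla_{V}^{k}W & =\bar{\nabla}_{V}W-r^{-1}\left(dr(V)W+dr(W)V-\bar{k}(V,W)\bar{\nabla}r\right),\label{eq:connection}\\
K_{k}(E,F) & =r^{2}\bar{K}(E,F)+r\left(\bar{\nabla}^{2}r(E,E)+\bar{\nabla}^{2}r(F,F)\right)-|dr|_{\bar{k}}^{2},\label{eq:curvature}
\end{align}
where $E,F$ are $\bar{k}$-orthonormal. For $k=h$ and $r=\rho$, the first two terms on the right of \eqref{eq:curvature} tend to zero at $\partial N$ by \eqref{eq:regularity}. We recover the well-known fact \cite{Mazzeo} that, for some constant $\kappa>0$,
\begin{equation}\label{eq:negative}
K_{h}\leq-\kappa\quad\text{near }\partial N.
\end{equation}

We denote by $\Delta=\operatorname{div}\operatorname{grad}$ the Laplacian of $g$ on functions. The only analytic result we use is Hopf's maximum principle: a $C^{2}$ function with $\Delta f\geq0$ on a connected open subset of $M^{\circ}$ is constant if it attains its maximum there \cite[Theorem 3.5]{GT}.

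\begin{lem}\label{lem:barrier}
Let $z=(s,y)$ be half-space coordinates centered at $p\in\partial M$, and let $B_{\delta}$ be the closed Euclidean ball of radius $\delta$ about $z_{\delta}=(2\delta,0)$. There is a constant $C>0$ such that, for all small $\delta$ and all $f\in C^{2}(M^{\circ})$,
\[
\min_{B_{\delta}}\Delta f\leq C\osc_{B_{\delta}}f.
\]
\end{lem}

\begin{proof}
We have $\Delta=g^{ij}(\partial_{i}\partial_{j}-\Gamma_{ij}^{k}\partial_{k})$, with $g^{ij}=O(s^{2})$ and $\Gamma_{ij}^{k}=O(s^{-1})$ by \eqref{eq:regularity} and \eqref{eq:connection}. Since $s\leq3\delta$ on $B_{\delta}$, the function $\psi=\delta^{-2}|z-z_{\delta}|^{2}$ satisfies $\Delta\psi\leq C$ there, with $C>0$ independent of $\delta$. We may assume that $c=\min_{B_{\delta}}\Delta f$ is positive. Then $f-(c/C)\psi$ is subharmonic on $B_{\delta}$, so $f(z_{\delta})\leq\max_{\partial B_{\delta}}f-c/C$.
\end{proof}

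\section{The tension field of a simple $b$-map}

Let $u:M\to N$ be a simple $b$-map. The computations are shortest if we compactify $g$ using the pull-back of $\rho$, so we set
\[
x=\rho\circ u,\qquad\bar{g}=x^{2}g,\qquad T=\tau/x.
\]
By transversality, $\lambda=x/s$ extends to a positive continuous function on $M$, with $dx=\lambda\,ds$ along $\partial M$. Thus $s\,d\lambda=dx-\lambda\,ds$ tends to zero at $\partial M$. It follows that $\bar{g}=\lambda^{2}s^{2}g$ is a continuous metric on $M$, and that $x\,\partial\bar{g}\to0$ at $\partial M$.

From now on, norms and inner products without a subscript refer to $\bar{g}$ and $\bar{h}$. In particular, $|\tau|_{h}=|T|$. Let $\varphi=u_{|\partial M}$, and let $\nu=\bar{\nabla}x/|dx|$ be the inward unit normal of $\partial M$. Since $d\rho(du(\nu))=dx(\nu)=|dx|>0$, the vector $du(\nu)$ is never tangent to $\partial N$; in particular it is never zero.

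\begin{lem}\label{lem:tension}
$T$ extends to a continuous section of $u^{*}TN$ over $M$, and along $\partial M$ we have
\begin{equation}\label{eq:key}
\langle T,du(\nu)\rangle=|dx|\left(|d\varphi|^{2}-m\,|du(\nu)|^{2}\right).
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{eq:connection} to both $g$ and $h$. Because $x=\rho\circ u$, the terms $dx(V)du(W)$ and $dx(W)du(V)$ cancel, and we are left with
\[
\nabla du(V,W)=\bar{\nabla}du(V,W)+x^{-1}\left(\langle du(V),du(W)\rangle\bar{\nabla}\rho-\langle V,W\rangle\,du(\bar{\nabla}x)\right).
\]
Taking the trace with respect to $g$ and dividing by $x$ gives
\begin{equation}\label{eq:T}
T=x\bar{\tau}+|du|^{2}\,\bar{\nabla}\rho-(m+1)\,du(\bar{\nabla}x),
\end{equation}
where $\bar{\tau}$ is the tension field of $u$ for $\bar{g}$ and $\bar{h}$. In coordinates,
\[
x\bar{\tau}^{a}=\bar{g}^{ij}\left(x\,\partial_{i}\partial_{j}u^{a}-x\bar{\Gamma}_{ij}^{k}\,\partial_{k}u^{a}+\big((\rho\bar{\Gamma}_{bc}^{a})\circ u\big)\,\partial_{i}u^{b}\partial_{j}u^{c}\right).
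\]
This tends to zero at $\partial M$, as $x\,\partial^{2}u$, $x\,\partial\bar{g}$ and $\rho\,\partial\bar{h}$ do. The other two terms of \eqref{eq:T} are continuous on $M$. To obtain \eqref{eq:key}, pair them with $du(\nu)$, and use $\langle\bar{\nabla}\rho,du(\nu)\rangle=|dx|$, $\bar{\nabla}x=|dx|\nu$ and $|du|^{2}=|d\varphi|^{2}+|du(\nu)|^{2}$.
\end{proof}

Suppose now that $u$ is biharmonic. Let $e_{0},\dots,e_{m}$ be a local $\bar{g}$-orthonormal frame, so that $xe_{0},\dots,xe_{m}$ is $g$-orthonormal and $|\tau\wedge du(xe_{i})|_{h}=|T\wedge du(e_{i})|$. Pairing \eqref{eq:biharmonic} with $\tau$, we get the Bochner formula of \cite{Jiang} in the form
\begin{equation}\label{eq:bochner}
\tfrac{1}{2}\Delta|T|^{2}=|\nabla\tau|_{g,h}^{2}-\sum_{i=0}^{m}K_{h}\big(T,du(e_{i})\big)\,|T\wedge du(e_{i})|^{2},
\end{equation}
where a summand is understood to be zero if its two vectors are linearly dependent.

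\section{Proof of the main theorem}

We first show that the tension field vanishes at infinity. The hypothesis $K_{h}\leq0$ is not needed for this.

\begin{prop}\label{prop:boundary}
Let $u$ be a biharmonic simple $b$-map. When $m\geq1$, suppose that $\varphi$ is non-constant on each component of $\partial M$. Then $T=0$ along $\partial M$.
\end{prop}

\begin{proof}
The function $Q=\sum_{i}|T\wedge du(e_{i})|^{2}$ does not depend on the frame, and it is continuous on $M$ by Lemma \ref{lem:tension}. Fix $p\in\partial M$. By \eqref{eq:negative}, \eqref{eq:bochner} and Lemma \ref{lem:barrier}, for small $\delta$ we have
\begin{equation}\label{eq:Q}
2\kappa\min_{B_{\delta}}Q\leq\min_{B_{\delta}}\Delta|T|^{2}\leq C\osc_{B_{\delta}}|T|^{2}.
\end{equation}
As $\delta\to0$ the balls shrink to $p$, so by continuity $Q(p)=0$. In other words, \emph{either $T_{p}=0$, or the image of $du_{p}$ lies in the line $\mathbb{R}T_{p}$}.

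If $m=0$, this says that $T_{p}$ is a multiple of $du_{p}(\nu)$, while \eqref{eq:key} says that it is orthogonal to $du_{p}(\nu)$. Hence $T_{p}=0$.

Now let $m\geq1$. If $T_{p}=0$, then \eqref{eq:key} gives $|d\varphi_{p}|^{2}=m|du_{p}(\nu)|^{2}>0$. If $T_{p}\neq0$, then the line $\mathbb{R}T_{p}$ contains $du_{p}(\nu)$, so it meets $T_{u(p)}\partial N$ only at the origin. The image of $d\varphi_{p}$ lies in this intersection, so $d\varphi_{p}=0$. We have shown that
\[
\{p\in\partial M:T_{p}=0\}=\{p\in\partial M:d\varphi_{p}\neq0\}.
\]
The left side is closed. The right side is open, and by hypothesis it meets every component of $\partial M$. Therefore both are equal to $\partial M$.
\end{proof}

\begin{mainthm}
Under the hypotheses of Proposition \ref{prop:boundary}, if $K_{h}\leq0$ then $u$ is harmonic.
\end{mainthm}

\begin{proof}
We may assume that $M$ is connected. The function $|\tau|_{h}^{2}=|T|^{2}$ is continuous on $M$ by Lemma \ref{lem:tension}, subharmonic on $M^{\circ}$ by \eqref{eq:bochner}, and zero on $\partial M$ by Proposition \ref{prop:boundary}. By the maximum principle, it vanishes identically.

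If components with empty boundary are allowed, Jiang's argument applies to them: $|T|^{2}$ is constant, so $\nabla\tau=0$ by \eqref{eq:bochner}, and $\int|\tau|_{h}^{2}=-\int\langle du,\nabla\tau\rangle_{g,h}=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chen}]
The induced metric $g=u^{*}h$ satisfies $s^{2}g=\lambda^{-2}u^{*}\bar{h}$. This is a continuous metric on $M$, and $s\,\partial(s^{2}g)\to0$ by the chain rule. If $m\geq1$, the immersion $\varphi$ is non-constant on each component of $\partial M$. So Theorem \ref{thm:main} applies, and an isometric immersion is harmonic exactly when it is minimal.
\end{proof}

\begin{rem}\label{rem:phg}
Throughout \cite{Usula}, the differential of a simple $b$-map is taken to exist up to the boundary, and we have done the same. Read literally, however, the definition given there only asks that the components of $u$ and the positive function $\lambda=x/s$ be bounded polyhomogeneous. This would allow terms such as $\sqrt{s}$ or $s\log s$ in the tangential components of $u$. Such terms cannot occur when $u$ is biharmonic, so Theorem \ref{thm:main} holds under this reading too.

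Indeed, suppose that $\partial_{s}u$ is unbounded near a boundary point. Isolating the most singular term of its expansion, we have
\[
\partial_{s}u=w(s)\big(\beta(y)+o(1)\big),\qquad\partial_{y}u=O(1),\qquad s\,\partial^{2}u=O(w),
\]
where $w=s^{-\alpha}|\log s|^{l}\to\infty$ and $\beta\not\equiv0$. The vector $\beta$ is tangent to $\partial N$, because $dx$ is bounded. The stated properties of $\bar{g}$ and the interior formulas \eqref{eq:T} and \eqref{eq:Q} remain valid, and now $x\bar{\tau}=o(w^{2})$. Hence, as we approach a point $p$ with $\beta(p)\neq0$,
\[
w^{-1}du\to ds\otimes\beta,\qquad w^{-2}T\to|ds|^{2}|\beta|^{2}\,\bar{\nabla}\rho.
\]
Since $\bar{\nabla}\rho$ is orthogonal to $\beta$, the function $w^{-6}Q$ has a positive limit at $p$, whereas $|T|^{2}=O(w^{4})$. On $B_{\delta}$ the function $w$ is comparable to $w(\delta)$, so \eqref{eq:Q} gives $w(\delta)^{6}=O(w(\delta)^{4})$, which is absurd. Thus $du$ is bounded polyhomogeneous, and the Assumption holds.
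\end{rem}

\begin{thebibliography}{NUG14}

\bibitem[AM13]{AkutagawaMaeta}
K.~Akutagawa and S.~Maeta.
\newblock Biharmonic properly immersed submanifolds in Euclidean spaces.
\newblock {\em Geom. Dedicata}, 164:351--355, 2013.

\bibitem[AM16]{AM}
K.~Akutagawa and Y.~Matsumoto.
\newblock Proper harmonic maps between asymptotically hyperbolic manifolds.
\newblock {\em Math. Ann.}, 364:793--811, 2016. arXiv:1411.5117.

\bibitem[Bes87]{Besse}
A.~L. Besse.
\newblock {\em Einstein manifolds}.
\newblock Springer, Berlin, 1987.

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S. Trudinger.
\newblock {\em Elliptic partial differential equations of second order}.
\newblock Classics in Mathematics. Springer, Berlin, 2001.

\bibitem[Jia86]{Jiang}
G.~Y. Jiang.
\newblock 2-harmonic maps and their first and second variational formulas.
\newblock {\em Chinese Ann. Math. Ser. A}, 7:389--402, 1986.

\bibitem[LT93]{LiTam}
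P.~Li and L.-F. Tam.
\newblock Uniqueness and regularity of proper harmonic maps.
\newblock {\em Ann. of Math. (2)}, 137:167--201, 1993.

\bibitem[Luo16]{Luo}
Y.~Luo.
\newblock Remarks on the nonexistence of biharmonic maps.
\newblock {\em Arch. Math.}, 107:191--200, 2016. arXiv:1511.07231.

\bibitem[Mae14]{Maeta}
S.~Maeta.
\newblock Properly immersed submanifolds in complete Riemannian manifolds.
\newblock {\em Adv. Math.}, 253:139--151, 2014.

\bibitem[Maz88]{Mazzeo}
R.~Mazzeo.
\newblock The Hodge cohomology of a conformally compact metric.
\newblock {\em J. Differential Geom.}, 28(2):309--339, 1988.

\bibitem[NUG14]{NUG}
N.~Nakauchi, H.~Urakawa, and S.~Gudmundsson.
\newblock Biharmonic maps into a Riemannian manifold of non-positive curvature.
\newblock {\em Geom. Dedicata}, 169:263--272, 2014.

\bibitem[Oni02]{Oniciuc}
C.~Oniciuc.
\newblock Biharmonic maps between Riemannian manifolds.
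\newblock {\em An. \c{S}tiin\c{t}. Univ. Al. I. Cuza Ia\c{s}i Mat. (N.S.)}, 48:237--248, 2002.

\bibitem[Usu26]{Usula}
M.~Usula.
\newblock Biharmonic maps between conformally compact manifolds.
\newblock {\em Calc. Var. Partial Differential Equations}, 65: Article 59, 2026.
\newblock We refer to the preprint arXiv:2502.13580, titled {\em Biharmonic maps on conformally compact manifolds}.

\end{thebibliography}

\end{document}
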